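# Short proofs of the Einsiedler–Ward and Masser theorems on the order of mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einsiedler and Ward bounded the order of mixing of an algebraic $\mathbb Z^2$-action in terms of the Newton polygon of its defining polynomial. They also showed that mixing of all three-point shapes implies mixing of order three. We give a short proof of each result, using no valuations. The first proof works in every dimension. The second works in every dimension and for every order, so it also gives Masser's theorem.

## 1. Introduction

An *algebraic $\mathbb Z^d$-action* is an action $\alpha$ by automorphisms of a compact metrizable abelian group $X$, with Haar measure $\mu$. It is *mixing of order $r$* if

$$\mu\Big(\bigcap_{i=1}^r\alpha^{-n_i(j)}E_i\Big)\longrightarrow\prod_{i=1}^r\mu(E_i)\qquad(j\to\infty)\tag{1}$$

for all measurable sets $E_i$ and all sequences $n_i(j)\in\mathbb Z^d$ that *move apart*, meaning that $n_i(j)-n_k(j)\to\infty$ for $i\ne k$. The supremum of such $r$ is the *order of mixing* $\mathcal M(\alpha)$. A set $\{m_1,\dots,m_r\}\subset\mathbb Z^d$ of cardinality $r$ is a *mixing shape* if (1) holds for $n_i(j)=jm_i$ and all $E_i$.

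For a Laurent polynomial $f=\sum c_nu^n$, let $S(f)=\{n:c_n\neq0\}$.

**Theorem 1.** *Let $f\in\mathbb F_p[u_1^{\pm1},\dots,u_d^{\pm1}]$ be irreducible, and suppose that the convex hull of $S(f)$ has $V$ vertices. Let $\alpha$ be the action on the dual of $\mathbb F_p[u_1^{\pm1},\dots,u_d^{\pm1}]/(f)$. Then*
$$V-1\le\mathcal M(\alpha)<|S(f)|.$$

**Theorem 2.** *An algebraic $\mathbb Z^d$-action for which every shape of cardinality $r$ is mixing is mixing of order $r$.*

### Previous work

The main results of Einsiedler and Ward [EW, Theorems 3.1 and 3.2] are Theorem 1 for $d=2$, and Theorem 2 for $d=2$, $r=3$. They use Newton polygons to construct a non-Archimedean norm for each edge of the convex hull of $S(f)$. They then show that a non-mixing sequence reproduces each edge direction up to bounded error. For Theorem 2 they classify the relevant prime ideals and correct an approximate triangle to an exact one. Ward [W] extended the valuation method to obtain Theorem 1 for all $d$.

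Masser [M] proved Theorem 2 for all $d$ and $r$ when $X$ is zero-dimensional. His proof uses derivations and lemmas on linear dependence over the field of differential constants; see the account in [DM, §§1, 3]. Together with the connected case, due to Schmidt and Ward [SW], this gives Theorem 2 in full. Derksen and Masser [DM], using heights, and Adamczewski and Bell [AB], using automata, later gave effective descriptions of all solutions of the underlying equations.

### What is new

The theorems are known. The contribution is the two proofs, which are independent of each other.

* For Theorem 1 we use vertices instead of edges. If a relation has fewer than $V$ terms, the pigeonhole principle makes two vertices select the same term. This produces a multiple of $f$ with impossible lowest terms. No norms are constructed and no edges are approximated.
* For Theorem 2 we apply a linear projection to a shortest relation, and then write down a non-mixing shape explicitly. No valuations, derivations, heights, automata or polygon geometry are needed.

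Several ingredients have precedents. Passing to a coset of the $p^e$-th powers is an idea used by Abramovich and Voloch [AV]. Maps linear over the subfield of $p^e$-th powers are used in [D], [AB] and [Su]. Shortening a minimal relation is the device in Artin's proof of the independence of characters. Lemma 3 is a known fact (compare [Vo, Lemma 3]), which we prove directly. The use of Frobenius to produce non-mixing shapes goes back to Ledrappier [Le].

Theorem 1, and Theorem 2 for zero-dimensional $X$, need only textbook algebra and Fourier analysis. For general $X$ there is also a characteristic-zero case, which [EW] settles by quoting [SW]. We do not simplify that case: we quote the unit equation theorem on which [SW] rests, in §4.3 only.

## 2. Relations

Let $R=\mathbb Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. An *$r$-term relation* in an $R$-module $M$ is a family of identities

$$\sum_{i=1}^r u^{n_i(j)}a_i=0\qquad(j=1,2,\dots),\tag{2}$$

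where the $a_i\in M$ are fixed and not all zero, and the $n_i(j)$ move apart. It is a *shape relation* if $n_i(j)=k_jm_i$, with distinct $m_i\in\mathbb Z^d$ and integers $k_j\to+\infty$.

Terms with coefficient zero may be deleted or added, and we may pass to subsequences of $j$. There are no one-term relations.

The character group $M=\widehat X$ is an $R$-module, with $u^na=a\circ\alpha^n$. We use the standard dictionary (see [S, Chapter VIII]):

> $\alpha$ fails to be mixing of order $r$ if and only if $M$ has an $r$-term relation. It has a non-mixing shape of cardinality $r$ if and only if $M$ has an $r$-term shape relation.

Indeed, characters and indicator functions each span a dense subspace of $L^r(\mu)$. By Hölder's inequality, (1) can therefore be tested on characters. If $a_1,\dots,a_r$ are characters, not all trivial, then $\prod_i\int a_i\,d\mu=0$. On the other hand, $\int\prod_i a_i\circ\alpha^{n_i}\,d\mu$ equals $1$ if $\sum u^{n_i}a_i=0$, and equals $0$ otherwise.

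## 3. Proof of Theorem 1

Let $A=\mathbb F_p[u_1^{\pm1},\dots,u_d^{\pm1}]/(f)$, an integral domain. In $A$ we have $0=f^{p^e}=\sum c_nu^{p^en}$ for all $e$. This is a shape relation, so $\mathcal M(\alpha)<|S(f)|$.

For the lower bound, suppose that $A$ has a relation (2) with $r<V$ terms. We may assume that every $a_i\ne0$.

**Step 1: two vertices select the same term.** Pass to a subsequence along which the direction of each difference $n_i(j)-n_k(j)$, $i\neq k$, converges.

For each vertex $\sigma$, the vectors $v$ such that $n\mapsto v\cdot n$ attains its minimum on $S(f)$ only at $\sigma$ form a non-empty open cone. Choose an integer vector $v_\sigma$ in this cone that is orthogonal to none of the finitely many limit directions. Each $v_\sigma\cdot(n_i(j)-n_k(j))$ then tends to $+\infty$ or to $-\infty$. So one fixed index $i$ minimizes $v_\sigma\cdot n_i(j)$, by a margin tending to infinity.

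Since $r<V$, two vertices $\sigma\ne\tau$ give the same index, say $i=1$. Put $v=v_\sigma$ and $w=v_\tau$. After dividing (2) by $u^{n_1(j)}$ and renaming the exponents, we have

$$a_1=-\sum_{i=2}^r a_iu^{n_i(j)},\qquad v\cdot n_i(j)\to+\infty,\quad w\cdot n_i(j)\to+\infty\quad(i\ge2).\tag{3}$$

Call a Laurent polynomial *positive* if each of its exponents $n$ satisfies $v\cdot n>0$ and $w\cdot n>0$. Let $P\subset A$ be the image of the vector space of positive polynomials. Multiplying (3) by any fixed element of $A$ and taking $j$ large shows that

$$a_1A\subset P.$$

**Step 2: $1\in P$.** Fix a positive monomial $t$, for example $u^{n_2(j)}$ with $j$ large.

If $d=2$, then $A$ is the coordinate ring of an irreducible curve over $\mathbb F_p$, so $A/a_1A$ is finite. As $t$ is a unit, $1-t^k\in a_1A\subset P$ for some $k\ge1$. Since $t^k\in P$, we get $1\in P$.

For arbitrary $d$, argue instead as follows. Let $B\subset A$ be the subring spanned by the $u^n$ with $v\cdot n\ge0$ and $w\cdot n\ge0$. These exponents form a finitely generated monoid (Gordan's lemma), so $B$ is Noetherian. Since $a_1A\subset B$, the sets $a_1t^{-k}B$ form an ascending chain of ideals of $B$. Hence $a_1t^{-k-1}\in a_1t^{-k}B$ for some $k$. Cancelling gives $1\in tB\subset P$.

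**Step 3: compare lowest terms.** By Step 2 there is an identity of Laurent polynomials $fg=1-h$ with $h$ positive.

Give $u^n$ the weight $v\cdot n$. The lowest-weight part of a product is the product of the lowest-weight parts. For $1-h$ this part is $1$, and for $f$ it is $c_\sigma u^\sigma$. So $-\sigma$ is the unique point of $S(g)$ of least weight.

The same argument with $w$ shows that $-\tau\in S(g)$. Therefore $v\cdot(-\sigma)<v\cdot(-\tau)$. But $v\cdot\sigma<v\cdot\tau$ by the choice of $v$, a contradiction. ∎

**Example.** As in [EW], every order of mixing $k\ge1$ occurs. The polynomial
$$f=u_1^k+u_2\sum_{i=0}^{k-1}u_1^iu_2^{\,i(k-i)}$$
is irreducible by Eisenstein's criterion at $u_2$. Its $k+1$ exponents lie on the graph of a strictly concave function, so all are vertices. Hence $\mathcal M(\alpha)=k$.

## 4. Proof of Theorem 2

**Lemma 3.** *Let $K$ be a finitely generated field of characteristic $p$, and let $G\subset K^*$ be a finitely generated subgroup. If $a\in G\cdot(K^*)^q$ for every power $q$ of $p$, then $a^N\in G$ for some $N\geq1$.*

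*Proof.* An element $t\in K^*$ of infinite order is transcendental over $\mathbb F_p$. So $K$ is a finite extension of a rational function field $F=\mathbb F_p(t,t_2,\dots,t_m)$. The homomorphism
$$\deg_t\circ\operatorname{Norm}_{K/F}\colon K^*\to\mathbb Z$$
sends $t$ to $[K:F]\ne0$.

Thus the homomorphisms $K^*\to\mathbb Z$ induce linear forms with no common non-trivial zero on the finite-dimensional space $\langle G,a\rangle\otimes\mathbb Q$. These forms therefore span its dual.

Suppose that no positive power of $a$ lies in $G$. Then some linear form vanishes on $G$ but not at $a$. Clearing denominators gives a homomorphism $\ell\colon K^*\to\mathbb Z$ with $\ell(G)=0$ and $\ell(a)\ne0$. By hypothesis every power of $p$ divides $\ell(a)$, which is impossible. ∎

Now suppose that $M=\widehat X$ has a relation (2). By §2, it suffices to find a shape relation in $M$ with at most $r$ terms.

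### 4.1. Reduction to a field

This is the usual reduction to an associated prime. Replace $(a_1,\dots,a_r)\in M^r$ by a non-zero $R$-multiple whose annihilator $\mathfrak p$ is maximal among the annihilators of such multiples. Then (2) still holds, and $\mathfrak p$ is prime.

Since $\mathfrak p=\bigcap_i\operatorname{Ann}(a_i)$, we have $\mathfrak p=\operatorname{Ann}(a_i)$ for some $i$. So the domain $A=R/\mathfrak p$ embeds in the $A$-module $L=\sum_i Ra_i\subset M$.

Let $K$ be the fraction field of $A$. The vector space $L\otimes_AK$ is non-zero and is spanned by the $a_i$. Applying a non-zero linear functional to (2) gives an $r$-term relation in $K$. Conversely, a shape relation in $K$ gives one in $A$ on clearing denominators, and hence one in $M$. So we may work in $K$.

Let $G=\{u^n:n\in\mathbb Z^d\}\subset K^*$. Among all relations in $K$, choose one with the least number $s$ of terms:

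$$\sum_{i=1}^s a_iu^{n_i(j)}=0.\tag{4}$$

Then $2\le s\le r$ and every $a_i\ne0$. Dividing by the first term, we may assume that $a_1=1$ and $n_1(j)=0$.

### 4.2. Characteristic $p$

**The coefficients have powers in $G$.** Fix a power $q$ of $p$, and let $K^q$ be the subfield of $q$-th powers. Take a subsequence on which each $n_i(j)$ is congruent modulo $q$ to a fixed vector $e_i$, with $e_1=0$. Put $b_i=a_iu^{e_i}$. Then
$$\sum_{i=1}^s b_i\,u^{n_i(j)-e_i}=0,\qquad b_1=1,\qquad u^{n_i(j)-e_i}\in K^q.$$

Choose a $K^q$-linear map $\pi\colon K\to K^q$ with $\pi(1)=1$. Apply $\pi$ and subtract. The first term cancels, leaving
$$\sum_{i=2}^s\big(b_i-\pi(b_i)\big)\,u^{n_i(j)-e_i}=0.$$

By the minimality of $s$, all these coefficients vanish. Thus $b_i\in K^q$, and so $a_i\in G\cdot(K^*)^q$. This holds for every $q$. By Lemma 3 there are $N\ge1$ and $z_i\in\mathbb Z^d$ with $a_i^N=u^{z_i}$ for all $i$.

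**The shape.** Fix one $j$ so large that the vectors $m_i=z_i+Nn_i(j)$ are distinct, and put $y_i=a_iu^{n_i(j)}$. Then
$$y_1+\dots+y_s=0,\qquad y_i^N=u^{m_i}.$$

Some residue class $c$ modulo $N$ contains infinitely many powers of $p$. For each such power $q=c+kN$,
$$0=(y_1+\dots+y_s)^q=\sum_{i=1}^s y_i^q=\sum_{i=1}^s y_i^{\,c}\,u^{km_i}.$$
The coefficients $y_i^c$ are non-zero and independent of $k$. This is the required shape relation.

If $X$ is zero-dimensional, then $M$ is a torsion group. So $K$ has positive characteristic, and the proof is complete in that case.

### 4.3. Characteristic zero

We use the unit equation theorem of Evertse and of van der Poorten and Schlickewei (see [ESS, Theorem 1.1]):

> Let $K$ be a field of characteristic zero, let $G\subset K^*$ be a finitely generated subgroup, and let $a_2,\dots,a_s\in K^*$. Then $1+a_2x_2+\dots+a_sx_s=0$ has only finitely many solutions in $G^{s-1}$ for which no proper non-empty subsum of the left side vanishes.

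For $r=3$, the case treated in [EW], only the classical Siegel–Mahler–Lang theorem on $ax+by=1$ is needed [La].

By the minimality of $s$, each proper non-empty subsum of (4) vanishes for only finitely many $j$. Hence $u^{n_2(j)}$ takes only finitely many values. Since $n_2(j)\to\infty$, we get $u^m=1$ in $K$ for some $m\ne0$. Then $1-u^{km}=0$ for all $k$, which is a two-term shape relation. This completes the proof of Theorem 2. ∎

## References

[AB] B. Adamczewski and J. P. Bell, *On vanishing coefficients of algebraic power series over fields of positive characteristic*, Invent. Math. 187 (2012), 343–393.

[AV] D. Abramovich and J. F. Voloch, *Toward a proof of the Mordell–Lang conjecture in characteristic $p$*, Internat. Math. Res. Notices (1992), no. 5, 103–115.

[D] H. Derksen, *A Skolem–Mahler–Lech theorem in positive characteristic and finite automata*, Invent. Math. 168 (2007), 175–224.

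[DM] H. Derksen and D. Masser, *Linear equations over multiplicative groups, recurrences, and mixing I*, Proc. London Math. Soc. 104 (2012), 1045–1083; arXiv:1010.4519.

[ESS] J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, *Linear equations in variables which lie in a multiplicative group*, Ann. of Math. 155 (2002), 807–836.

[EW] M. Einsiedler and T. Ward, *Asymptotic geometry of non-mixing sequences*, Ergodic Theory Dynam. Systems 23 (2003), 75–85; arXiv:math/0204174.

[La] S. Lang, *Integral points on curves*, Publ. Math. IHÉS 6 (1960), 27–43.

[Le] F. Ledrappier, *Un champ markovien peut être d'entropie nulle et mélangeant*, C. R. Acad. Sci. Paris Sér. A 287 (1978), 561–563.

[M] D. Masser, *Mixing and linear equations over groups in positive characteristic*, Israel J. Math. 142 (2004), 189–204.

[S] K. Schmidt, *Dynamical Systems of Algebraic Origin*, Birkhäuser, Basel, 1995.

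[SW] K. Schmidt and T. Ward, *Mixing automorphisms of compact groups and a theorem of Schlickewei*, Invent. Math. 111 (1993), 69–76.

[Su] C.-L. Sun, *Solutions of a linear equation in a subgroup of units in a function field*, arXiv:1101.3045.

[Vo] J. F. Voloch, *The equation $ax+by=1$ in characteristic $p$*, J. Number Theory 73 (1998), 195–200.

[W] T. Ward, *Mixing and tight polyhedra*, in Dynamics & Stochastics, IMS Lecture Notes Monogr. Ser. 48 (2006), 169–175; arXiv:math/0503569.
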